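# ON THE GAP ABOVE THE LOWEST LANDAU LEVEL FOR MULTISPECIES ANYONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The exclusion-statistics equation of state of multispecies anyons in a strong magnetic field was derived under a hypothesis: all states outside the lowest Landau level lie above it by an energy of the order of the cyclotron energy. We examine this hypothesis for point fluxes, any number of species, any masses, and any charges of one sign. We prove (i) that it holds, uniformly in the particle numbers, when the mutual statistical parameters are below a fixed fraction of the diagonal ones, and (ii) that for equal charges it fails once a nonzero mutual parameter reaches one of the two corresponding diagonal ones. The second case includes charge-flux composites with a single gauge field.

## 1 Introduction

The thermodynamics of anyons becomes solvable when they are restricted to the lowest Landau level (LLL) of a field opposed to their fluxes [1]. Isakov, Mashkevich and Ouvry [2] treated two species with mutual statistics in this way. Isakov and Mashkevich [3] extended the calculation to any number of species, with different masses and charges of one sign. The result,

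$$\beta P=\sum_a\rho_{La}\ln\Big(1+\frac{\rho_a}{\rho_{La}-\sum_b\alpha_{ab}\rho_b}\Big),\tag{1}$$

is the equation of state of exclusion statistics [4]. Here $\rho_{La}$ is the Landau degeneracy per unit area of species $a$.

In these derivations the restriction to the LLL is an input. For one species, [1] supports it by semiclassical and few-body evidence. In [2] a gap of the order of the cyclotron energy is stated as a condition, expected to hold for a small mutual parameter. Since (1) involves arbitrarily many particles, the gap should be uniform in their number. Perturbation theory does not give this, because the flux seen by a particle grows with the number of its partners. We know of no earlier proof for nonzero fractional mutual statistics. The recent proof of the Laughlin gap [5] concerns a different operator, a pseudopotential acting within the LLL.

In this paper we prove the gap condition for weak mutual statistics and disprove it for strong mutual statistics. For two species of equal charge, the two thresholds differ by a universal factor.

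We start from Hörmander's $\bar\partial$ estimate [6], which has been used for planar gases with logarithmic attraction (see [7] and references therein). It does not apply directly here, because mutual statistics produces an attractive contact term of critical strength. To remove that term we combine the twisted identities of complex analysis [8] with Dyson's replacement of a hard potential by a soft one [9]. The remainder is controlled by a Hardy inequality for anyons in the spirit of [10], which we prove uniformly in the fluxes of all other particles. A domain question is settled in the Appendix.

## 2 Mutual statistics in a magnetic field

There are $M$ species, with $N_a$ particles of species $a$ and a symmetric statistics matrix $\alpha_{ab}\ge0$. Particles are labeled by $i,j,k,l$, and a parameter with a particle label is that of its species. With $\hbar=1$, put $\kappa_a=|e_aB|/2=\pi\rho_{La}$ and $\omega_a=\kappa_a/m_a$. The Landau levels of species $a$ are then $2\omega_a$ apart.

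Every wave function can be written as

$$\Psi=\prod_{i<j}(z_i-z_j)^{\alpha_{ij}}\,e^{-\frac12\sum_i\kappa_i|z_i|^2}f ,$$

with $f$ single-valued and symmetric within each species. The norm and the energy above $\sum_i\omega_i$ are

$$\|f\|^2=\int|f|^2W_0,\qquad K(f)=\sum_i\frac2{m_i}\|\bar\partial_if\|^2,\qquad W_0=\prod_{i<j}|z_i-z_j|^{2\alpha_{ij}}e^{-\sum_i\kappa_i|z_i|^2}.\tag{2}$$

We use the usual hard-core (Friedrichs) condition: $K$ is closed starting from smooth, compactly supported $f$ that vanish near all coincidences.

The LLL is the space $\mathcal L$ of entire symmetric functions of finite norm. The form $K$ vanishes on it. The gap is

$$\Delta_{N_1\dots N_M}=\inf\{K(f):\ \|f\|=1,\ f\perp\mathcal L\}.$$

**Theorem 1.** *Let $0<\alpha_{aa}\le1$, and put $\alpha=\min_a\alpha_{aa}$ and $\gamma=\max_{a\ne b}\alpha_{ab}$. There is a constant $C_0$, depending only on $M$ and $\kappa_{\max}/\kappa_{\min}$, such that for all particle numbers*

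$$\Delta_{N_1\dots N_M}\ \ge\ \frac{2\kappa_{\min}}{m_{\max}}\Big(1-C_0\frac\gamma\alpha\Big).\tag{3}$$

**Theorem 2.** *Take one particle of species 1 and $N$ particles of species 2, with $\alpha_{12}>0$ and $\alpha_{22}\ge0$. Then*

$$\limsup_{N\to\infty}\frac1N\ln\Delta_{1N}\ \le\ \alpha_{12}\ln\frac{\alpha_{22}\kappa_1}{\alpha_{12}\kappa_2},\tag{4}$$

*with $\ln0=-\infty$. If $\kappa_1=\kappa_2$ and $\alpha_{12}=\alpha_{22}$, then*

$$\Delta_{1N}\le\frac{2\omega_1}{1+\alpha_{22}N/2}.\tag{5}$$

In the setting of [2] there are two species with equal masses and charges, and a common $\omega_a=\omega_c$. For $\gamma>0$ the theorems then say the following.

- If $\gamma<\alpha/C_0$, the gap is at least $2\omega_c(1-C_0\gamma/\alpha)$ for all particle numbers. A loss linear in $\gamma$ is unavoidable: the two-body state $f=\bar x|x|^{-2\gamma}$, with $x=z_1-z_2$, has energy $2\omega_c(1-\gamma)$.
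- If $\gamma\ge\alpha$, there is no uniform gap. This covers the model with one gauge field, where $\gamma=\sqrt{\alpha_{11}\alpha_{22}}$. It also covers arbitrarily small $\gamma$ when one species is bosonic.

The harmonic regulator of [2,3] only replaces $\kappa_a$ by $m_a\omega_{ta}$, where $\omega_{ta}$ is the total frequency, and adds to $K$ a multiple of the conserved angular momentum. Thus (3) also bounds the gap of the regulated problem in each sector of angular momentum.

There is a mean-field reading of (4), which is not used in the proofs. The densest droplet of species 2 has density $\rho_{L2}/\alpha_{22}$. A particle of species 1 inside it sees the Landau density $\rho_{L1}-\alpha_{12}\rho_{L2}/\alpha_{22}$. This is negative exactly when the right side of (4) is negative. Related criteria appear in the Chern–Simons and plasma descriptions of bilayer Hall states [11].

## 3 Reduction to one marked particle

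Choose the unit of length so that $\kappa_{\min}=1$. In Sections 3–5, $C$ denotes constants depending only on $M$ and $\kappa_{\max}$. We take $C_0\ge4$ and assume $C_0\gamma<\alpha$, since otherwise (3) is trivial. Put $Q(f)=\sum_i\|\bar\partial_if\|^2$. It suffices to prove

$$(1-C_0\gamma/\alpha)\,\mathrm{dist}(f,\mathcal L)^2\le Q(f)\tag{6}$$

for smooth symmetric $f$ of compact support that vanish near all coincidences.

We first smear the mutual fluxes. Fix a smooth radial probability density $\chi$ supported in $\frac12\le|y|\le1$, and let

$$\ell_R(x)=\int\ln\max(|x|^2,R^2|y|^2)\,\chi(y)\,d^2y,\qquad h_R=\partial\bar\partial\ell_R=\pi R^{-2}\chi(x/R).$$

Then $\ell_R=\ln|x|^2$ for $|x|\ge R$, and $\ln|x|^2\le\ell_R\le\ln R^2$ for $|x|\le R$. Also $0\le\partial_R\ell_R\le2/R$.

For $0<\varepsilon<\frac14$, let $W=e^{-\varphi}$ be obtained from $W_0$ by replacing $\ln|z_i-z_j|^2$ with $\ell_\varepsilon(z_i-z_j)$ for each pair of different species. Then $W\ge W_0$, and $W=W_0$ on the support of $f$ when $\varepsilon$ is small. Through Section 5, and in the Appendix, norms and $Q$ refer to $W$. We write $\langle U\rangle_v=\int U|v|^2W$.

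Let $X$ be the configuration space with the coincidences of identical particles removed. On $X$ the weight is smooth. The operators $L_i=\bar\partial_i$ and $L_i^*=-\partial_i+\partial_i\varphi$ satisfy $[L_j,L_i^*]=\partial_i\bar\partial_j\varphi$.

Call a form $u=\sum_iu_i\,d\bar z_i$ equivariant if it is invariant under permutations of identical particles. For smooth $u$ of compact support in $X$, the commutation relation gives the Bochner–Kodaira identity

$$\|\bar\partial u\|^2+\|\bar\partial^*u\|^2=\sum_i\big[Q(u_i)+\kappa_i\|u_i\|^2\big]-{\sum_{i<j}}'\alpha_{ij}\int h_\varepsilon(z_i-z_j)\,|u_i-u_j|^2W.\tag{7}$$

Here $\bar\partial^*u=\sum_iL_i^*u_i$, and the primed sum runs over pairs of different species. For $\gamma=0$ that sum is absent, and one has Hörmander's estimate.

We use $|u_i-u_j|^2\le2|u_i|^2+2|u_j|^2$ and treat each component separately. Mark one particle, label it $0$, and let $J$ be the set of all particles of the other species. In the next two sections we show that

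$$2\sum_{j\in J}\alpha_{0j}\langle h_\varepsilon(z_0-z_j)\rangle_v\ \le\ Q(v)+C_0\frac\gamma\alpha\|v\|^2\tag{8}$$

for every $v\in C_c^\infty(X)$ that is symmetric under exchanges of identical unmarked particles.

Theorem 1 follows from (8). Applying it to each $u_i$ in (7) gives, for equivariant $u$,

$$\|\bar\partial u\|^2+\|\bar\partial^*u\|^2\ge(1-C_0\gamma/\alpha)\|u\|^2 .$$

By the Appendix, this extends to all equivariant forms for which both sides are finite. Hörmander's duality argument [6] then solves the $\bar\partial$ equation with this bound: there is a symmetric $f_1$ on $X$ with $\bar\partial f_1=\bar\partial f$ and $(1-C_0\gamma/\alpha)\|f_1\|^2\le Q(f)$.

The function $f-f_1$ is holomorphic on $X$ and has finite norm. Near a generic coincidence of identical particles, its Laurent expansion in $z_i-z_j$ contains only even powers. No negative power occurs, because $|z_i-z_j|^{2\alpha_{ij}-4}$ is not integrable for $\alpha_{ij}\le1$. The remaining coincidences have complex codimension at least two, so $f-f_1$ is entire. Since $W_0\le W$, it belongs to $\mathcal L$, and (6) follows.

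## 4 Removal of the contact attraction

Let $r_1\le r_2\le\dots$ be the distances from $z_0$ to the particles of $J$, with $r_n=\infty$ for $n>|J|$. Define

$$V=1+\max\{n/r_n^2:\ n\ge2,\ r_n\le2\},$$

an empty maximum being zero. We will replace the left side of (8) by a small multiple of $V+1/r_1$.

We need an identity in one complex variable $x$, the others being fixed. Put $L=\partial_{\bar x}$ and $L^*=-\partial_x+\varphi_x$, and write $''$ for $\partial_x\partial_{\bar x}$. Direct differentiation gives

$$(|v|^2W)''=\big[|L^*v|^2+|Lv|^2-\varphi''|v|^2-2\,\mathrm{Re}(\bar vL^*Lv)\big]W .$$

Integrating against a smooth real function $\tau$, we get

$$\int\tau|L^*v|^2W=\int\big[\tau|Lv|^2+(\tau\varphi''+\tau'')|v|^2+2\,\mathrm{Re}(\tau_x\bar vLv)\big]W.\tag{9}$$

For $j\in J$ put $x_j=z_0-z_j$ and $c_j=(z_0+z_j)/2$, and define

$$R_j=\max\Big\{\varepsilon,\ \tfrac14\min\big(1,\min_{k\in J\setminus\{j\}}|z_k-c_j|\big)\Big\},\qquad U_j=\{R_j>\varepsilon,\ |x_j|<R_j\}.$$

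In $U_j$, every other particle of $J$ is farther than $3R_j$ from $z_0$. Hence the $U_j$ are disjoint, and $r_1=|x_j|$ in $U_j$. Moreover $R_j^{-2}\le CV$ there, since either $R_j=\frac14$ or $r_2\le\frac92R_j$.

Let

$$\sigma=\exp\sum_{j\in J}\alpha_{0j}\,(\ell_\varepsilon-\ell_{R_j})(x_j).$$

This function is Lipschitz and has the symmetry of $v$. It equals 1 outside the $U_j$. In $U_j$ only the $j$-th term is present, and $(r_1/R_j)^{2\gamma}\le\sigma\le1$.

Apply (9) in the variable $x=x_j$, at fixed $c_j$ and fixed other positions, with $\tau=1-\sigma$. The radius $R_j$ does not depend on $x$. Dropping the nonnegative left side and completing a square, we obtain on the disc $|x|<R_j$

$$\int|Lv|^2W\ge\int\Big[\sigma^{-1}|L(\sigma v)|^2+\big(\sigma(\ln\sigma)''-(1-\sigma)\varphi''\big)|v|^2\Big]W .$$

We have $(\ln\sigma)''=\alpha_{0j}(h_\varepsilon-h_{R_j})$. All fluxes contribute to $\varphi''$ with the same sign, so $-\varphi''\ge\alpha_{0j}h_\varepsilon-\kappa_{\max}/2$ on the support of $v$. Therefore

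$$2\int|Lv|^2W\ge\int\Big[2|L(\sigma v)|^2+\big(2\alpha_{0j}(h_\varepsilon-h_{R_j})-\kappa_{\max}(1-\sigma)\big)|v|^2\Big]W.\tag{10}$$

Now $|L_0v|^2+|L_jv|^2=2|Lv|^2+\frac12|\partial_{\bar c_j}v|^2$. So the kinetic energy of the pair supplies exactly the coefficient of $h_\varepsilon$ required in (8).

Each remaining derivative $\delta$ in $Q$ is taken at fixed $x_j$ and satisfies

$$|\delta v|^2\ge\tfrac12|\delta(\sigma v)|^2-|\delta\ln\sigma|^2|\sigma v|^2 .$$

The total gradient of $R_j$ is bounded by a constant, so $\sum_\delta|\delta\ln\sigma|^2\le C\gamma^2R_j^{-2}\le C\gamma^2V$.

Outside the $U_j$ we have $h_\varepsilon(x_j)=h_{R_j}(x_j)$ for all $j$. Adding all regions gives

$$Q(v)-2\sum_j\alpha_{0j}\langle h_\varepsilon(x_j)\rangle_v\ge\tfrac12Q(\sigma v)-C\gamma^2\langle V\rangle_{\sigma v}-2\langle\Pi\rangle_v-\kappa_{\max}\langle1-\sigma\rangle_v ,$$

where $\Pi=\sum_j\alpha_{0j}h_{R_j}(x_j)$.

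Wherever $\Pi\ne0$, one has $\Pi\le C\gamma V$ and $\sigma\ge4^{-\gamma}$. There are two cases.

- In $U_j$, only the $j$-th term contributes, and it is supported in $|x_j|\ge R_j/2$.
- Outside the $U_j$, we have $\sigma=1$, and a nonzero term requires $R_j=\varepsilon>|x_j|$. Then $n\ge2$ particles of $J$ lie within $5\varepsilon$ of $z_0$, and $\Pi\le C\gamma n/\varepsilon^2\le C\gamma n/r_n^2$.

Finally, since $4\gamma\le1$, we have in $U_j$

$$(1-\sigma)|v|^2\le\big[(R_j/r_1)^{4\gamma}-1\big]|\sigma v|^2\le(\gamma/r_1)\,|\sigma v|^2 .$$

Altogether,

$$Q(v)-2\sum_j\alpha_{0j}\langle h_\varepsilon(x_j)\rangle_v\ \ge\ \tfrac12Q(\sigma v)-C\gamma\,\langle V+1/r_1\rangle_{\sigma v}.\tag{11}$$

In the next section we prove, for the same class of functions $v$,

$$\langle V+1/r_1\rangle_v\le\frac C\alpha\big(Q(v)+\|v\|^2\big).\tag{12}$$

By mollification and Fatou's lemma, (12) also holds for $\sigma v$. Inserting it into (11), and using $\sigma\le1$, gives (8) for a large enough $C_0$.

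## 5 Local exclusion in the presence of other fluxes

Put $\psi=W^{1/2}v$. The magnetic kinetic energy density of particle $k$ is

$$t_k=|D_k\psi|^2=2\big(|L_kv|^2+|L_k^*v|^2\big)W,$$

where $D_k$ is the covariant gradient. The diamagnetic inequality gives $t_k\ge|\nabla_k|\psi||^2$.

We localize around the marked particle with $g(z)=\exp(-\sqrt{1+|z-z_0|^2})$. Write $g_k=g(z_k)$ and

$$\mathcal N=\sum_{k\in J}g_k,\qquad T=\int\Big(t_0+\sum_{k\in J}g_kt_k\Big).$$

Use (9) in $z_0$ with $\tau=1$, and in $z_k$ with $\tau=g_k$. The first two derivatives of $g$ are bounded by $Cg$, and $\varphi''\le\kappa_{\max}$. Hence

$$\int t_0\le C\big(Q(v)+\|v\|^2\big),\qquad T\le C\big(Q(v)+\|v\|^2+\langle\mathcal N\rangle_v\big).\tag{13}$$

In the next three steps, the neighbors of a particle of $J$ are always taken within its own species. Ties between distances occur on null sets and are ignored.

**A Hardy inequality.** For identical particles $k\ne l$ in $J$, let $d_{kl}$ be the distance from $z_l$ to its nearest neighbor other than $k$, capped at 1. We claim that

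$$\alpha^2\sum_{k\ne l}\Big\langle\frac{g_k\,\mathbf 1(|z_k-z_l|<d_{kl}/10)}{|z_k-z_l|^2}\Big\rangle_v\le CT.\tag{14}$$

Fix all particles except $k$ and $l$, and let $a$ be their species. The connection is $A(z_k)+A(z_l)+\alpha_{aa}\,d\arg(z_k-z_l)$, with one and the same one-form $A$ for both. No bound on $A$ will be needed.

Let $d(c)$ be the distance from a point $c$ to the fixed particles of species $a$, capped at 1. Take $0<r<d(c)/10$. Denote by $F(q)^2$ and $G(q)$ the integrals over $\theta\in[0,2\pi]$ of $|\psi|^2$ and $t_k+t_l$, respectively, at

$$(z_k,z_l)=(c+re^{i\theta},\ c+qre^{i\theta}).$$

Let $2\pi\Phi$ be the circulation of $A$ around the circle $|z-c|=r$. We compare two loops.

For $q=-1$, half a turn exchanges the particles, with holonomy $e^{2\pi i(\Phi+\alpha_{aa}/2)}$. Since $\psi$ is symmetric, Fourier expansion in $\theta$ gives

$$\mathrm{dist}(\Phi+\alpha_{aa}/2,\mathbb Z)^2\,F(-1)^2\le r^2G(-1).$$

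If instead $z_l$ is held on the circle of radius $3r$ while $z_k$ makes a full turn, the holonomy is $e^{2\pi i\Phi}$. Averaging over the position of $z_l$ gives

$$\mathrm{dist}(\Phi,\mathbb Z)^2\int_{|q|=3}F(q)^2|dq|\le r^2\int_{|q|=3}G(q)\,|dq| .$$

Because $\alpha\le\alpha_{aa}\le1$, at least one of the two distances is $\alpha/4$ or more.

Let $\mathcal C$ be the union of the segment $[-3,-1]$ and the circle $|q|=3$. For $q\in\mathcal C$, the diamagnetic inequality gives $|F(q)-F(-1)|\le r\int_{\mathcal C}G^{1/2}$. In either case, therefore,

$$\alpha^2F(-1)^2\le Cr^2\Big[G(-1)+\int_{\mathcal C}G(q)\,|dq|\Big].$$

Integrate this with the measure $g(c)\,d^2c\,dr/r$ over $r<d(c)/10$. At fixed $q$ one has $d^2z_k\,d^2z_l=|1-q|^2\,d^2c\,r\,dr\,d\theta$, and $|1-q|\ge2$ on $\mathcal C$. Also, $g(c)$ is comparable to $g_k$ and $g_l$.

The left side dominates, up to a constant, the $(k,l)$ term of (14). Indeed, $|z_k-z_l|<d_{kl}/10$ implies $r<d(c)/10$. The right side is at most $C\int(g_kt_k+g_lt_l)$, taken over configurations where $k$ and $l$ are each other's nearest neighbors. Indeed, they are within $4r$ of each other and more than $7r$ from the rest. Each particle has one nearest neighbor, so summing over pairs proves (14).

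**From $\alpha^2$ to $\alpha$.** Fix all particles except $k$. Let $z_k$ move along a ray from $z_l$, within the convex Voronoi cell where $l$ is its nearest neighbor, and up to distance $r=1$. The cell contains the disc of radius $\varrho=d_{kl}/10$. Put

$$E=\int\Big[(\partial_r|\psi|)^2+\alpha^2\,\mathbf 1(r<\varrho)\frac{|\psi|^2}{r^2}\Big]r\,dr .$$

Since $\psi=0$ at $r=0$, for $r\le\varrho$ we have $\alpha|\psi|^2\le2\alpha\int_0^\varrho|\psi|\,|\partial_r|\psi||\,dr\le E$. The Cauchy–Schwarz inequality extends this to $\alpha|\psi|^2\le CE$ for $r\le20d_{kl}$.

Call $k$ *good* if its nearest neighbor $l=l(k)$ satisfies $|z_k-z_l|<\min(1,20d_{kl})$. Multiply the last bound by $g_l\,d_{kl}^{-2}$ and integrate over this range of $r$ and over all rays. Summing over $k$ and $l$, and using (14), we get

$$\alpha\sum_{k\in J}\big\langle g_k\,\mathbf 1(k\text{ good})\,d_{k\,l(k)}^{-2}\big\rangle_v\le CT.\tag{15}$$

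**Summation over all particles.** Let $s_k$ be the distance from $z_k$ to its second nearest neighbor, capped at 1, and put $S=\sum_{k\in J}g_k/s_k^2$. The triangle inequality gives $s_k\ge d_{k\,l(k)}/2$. So (15) controls the part $S_{\rm good}$ of this sum that comes from good particles.

Call $k$ *bad* if $20d_{kl}\le|z_k-z_l|<1$ for $l=l(k)$. A particle that is neither good nor bad has $s_k=1$.

If $k$ is bad, then $s_l\le s_k$, and $l$ is either good or bad. If $l$ is bad too, then $s_l\le2d_{kl}\le s_k/10$. A point is the nearest neighbor of at most six others, and $g_k\le e\,g_l$. Hence

$$S_{\rm bad}\le6e\,S_{\rm good}+\frac{6e}{100}S_{\rm bad}.$$

It follows that $S\le CS_{\rm good}+\mathcal N$. With (13) and (15),

$$T+\alpha\langle S\rangle_v\le C_1\big(Q(v)+\|v\|^2+\langle\mathcal N\rangle_v\big),$$

where we may take $C_1\ge1$.

For $\lambda<1$, a square of diameter $\lambda$ contains at most two particles of each species with $s_k>\lambda$. Therefore $\mathcal N\le\lambda^2S+C\lambda^{-2}$. Choosing $\lambda^2=\alpha/2C_1$ absorbs $\langle\mathcal N\rangle_v$ and gives

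$$T+\alpha\langle S\rangle_v\le C\big(Q(v)+\alpha^{-1}\|v\|^2\big).\tag{16}$$

**The potential felt by the marked particle.** Put $n_0=2M-1$ and

$$V_*=\max\{n/r_n^2:\ n\ge n_0,\ r_n\le2\}.$$

Fix all particles except the marked one, and let $z_0$ range over a unit square $\Omega$. Define

$$\rho(z)=\sum_js_j^{-2}\,\mathbf 1(|z-z_j|<s_j/2),\qquad S_\Omega=\sum_js_j^{-2},$$

where both sums run over $j\in J$ within distance 2 of $\Omega$. A point lies in at most two of these discs per species. Hence $\|\rho\|_{L^2}^2\le CS_\Omega$. Also $S_\Omega\le CS$ for $z_0\in\Omega$.

Among the $n\ge n_0$ particles closest to $z_0$, at least $n-2(M-1)\ge n/n_0$ have two partners of their own species in that group. Each of these has $s_j\le2r_n$. If $r_n\le2$, each therefore contributes $\pi/4$ to the integral of $\rho$ over $|z-z_0|<2r_n$. So $V_*$ is bounded by a constant times the Hardy–Littlewood maximal function of $\rho$.

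The maximal theorem in $L^2$ and Ladyzhenskaya's inequality, applied to $|\psi|$, give

$$\int_\Omega V_*|\psi|^2\le CS_\Omega^{1/2}\|\psi\|_{L^4(\Omega)}^2\le C\int_\Omega\big[\alpha S|\psi|^2+\alpha^{-1}(t_0+|\psi|^2)\big].$$

Sum over the squares and integrate over the other positions. By (13) and (16),

$$\langle V_*\rangle_v\le\frac C\alpha\big(Q(v)+\|v\|^2\big).\tag{17}$$

It remains to treat $n<n_0$. Put $\tilde r_n=\min(1,r_n)$. For $I\subset J$ with $|I|=n$, let $y=(z_j-z_0)_{j\in I}$. Let $\varrho$ now be the distance from $z_0$ to $J\setminus I$, capped at 1.

In the region $|y|<\varrho$, the set $I$ consists of the $n$ closest particles. So these regions are disjoint for different $I$, and $\varrho=\tilde r_{n+1}$ in them. For $n\ge2$, Hardy's inequality in a ball of $\mathbb R^{2n}$ gives

$$\int_{|y|<\varrho}\frac{|\psi|^2}{|y|^2}\le C\int_{|y|<\varrho}\Big(|\nabla_y|\psi||^2+\frac{|\psi|^2}{\varrho^2}\Big).$$

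For $n=1$ the same holds with $|y|^{-1}$ in place of $|y|^{-2}$.

Inside these regions, $r_n\ge|y|/\sqrt n$ and the weights $g_j$, $j\in I$, are bounded below. Outside all of them, $\tilde r_n\ge\tilde r_{n+1}/\sqrt n$. Therefore

$$\langle\tilde r_1^{-1}\rangle_v\le C\big(T+\langle\tilde r_2^{-2}\rangle_v\big),\qquad\langle\tilde r_n^{-2}\rangle_v\le C\big(T+\langle\tilde r_{n+1}^{-2}\rangle_v\big)\quad(2\le n<n_0).$$

Finally, $\tilde r_{n_0}^{-2}\le1+V_*$ and $V\le1+V_*+n_0\tilde r_2^{-2}$. With (16) and (17) this proves (12), and hence Theorem 1.

## 6 Closing of the gap

We return to the weight $W_0$. Let $z$ be the position of the particle of species 1, and $\zeta_1,\dots,\zeta_N$ those of species 2. Any function $f(z)$ of angular momentum $-1$ is orthogonal to $\mathcal L$, because entire functions have only nonnegative harmonics under a simultaneous rotation. The smooth trial functions below belong to the form domain, since coincidences have zero capacity.

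Suppose first that $\kappa_1=\kappa_2$ and $\alpha_{12}=\alpha_{22}$. Then $W_0$ is symmetric in all $N+1$ variables. By scaling, the mean of $\kappa_1(|z|^2+\sum_j|\zeta_j|^2)$ in this weight is $N+1+\alpha_{22}N(N+1)/2$. Hence the mean of $\kappa_1|z|^2$ is $1+\alpha_{22}N/2$. The trial function $f=\bar z$ gives (5).

In general, take $f=\eta(|z|)/z$, where $\eta$ is smooth, vanishes near 0, and equals 1 for $|z|\ge1$. Let $\mathbb E$ be the average in the plasma with weight $\prod_{j<k}|\zeta_j-\zeta_k|^{2\alpha_{22}}e^{-\kappa_2\sum_j|\zeta_j|^2}$, and put

$$\Theta(z)=\mathbb E\prod_j|z-\zeta_j|^{2\alpha_{12}} .$$

Since $\bar\partial f$ is supported in the unit disc,

$$\Delta_{1N}\le\mathrm{const}\cdot\frac{\sup_{|z|\le1}\Theta(z)}{\int_{|z|>1}|z|^{-2}e^{-\kappa_1|z|^2}\Theta(z)\,d^2z}.\tag{18}$$

The circular mean of $\ln|z-\zeta|$ is at least $\ln|z|$. Rotation invariance and Jensen's inequality thus give $\Theta(z)\ge|z|^{2\alpha_{12}N}$. By Stirling's formula, the denominator of (18) is at least

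$$(\alpha_{12}N/e\kappa_1)^{\alpha_{12}N}e^{o(N)} .$$

If $\alpha_{22}=0$, the $\zeta_j$ are independent. The numerator is then at most exponential in $N$, and (4) follows.

If $\alpha_{22}>0$, put $\zeta_j=Ry_j$ with $R^2=\alpha_{22}N/\kappa_2$. We use the concentration theorem of Chafaï, Hardy and Maïda [12, Theorem 1.5], with inverse temperature $2\alpha_{22}$ and potential $|y|^2$. It concerns the Wasserstein distance $w$, of order 1, between the empirical measure of the $y_j$ and the uniform probability measure on the unit disc. It gives constants $c,c'>0$ such that

$$\mathbb P(w\ge t)\le e^{-cN^2t^2}\qquad\text{for }t\ge c'\sqrt{(\ln N)/N}.$$

In particular $\mathbb E\,e^{\lambda Nw}=e^{o(N)}$ for every fixed $\lambda>0$.

For $\delta>0$ the function $\ln(\delta+|y|)$ is Lipschitz. Once $R>1/\delta$, we have for $|z|\le1$

$$\Theta(z)\le R^{2\alpha_{12}N}\,\mathbb E\prod_j(\delta+|y_j|)^{2\alpha_{12}}\le R^{2\alpha_{12}N}\exp\Big[\frac{2\alpha_{12}N}\pi\int_{|y|<1}\ln(\delta+|y|)\,d^2y+o(N)\Big].$$

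As $\delta\to0$ the integral tends to $-\pi/2$. So the numerator of (18) is at most $(\alpha_{22}N/e\kappa_2)^{\alpha_{12}N}e^{o(N)}$. Dividing the two bounds gives (4).

## 7 Concluding remarks

The gap condition behind the multispecies equation of state (1) holds for all particle numbers when $\gamma<\alpha/C_0$. Smallness of $\gamma$ alone does not suffice: the relevant parameter is $\gamma/\alpha$. For two species of equal charge, Theorem 2 shows that this range can be enlarged by at most a constant factor.

We have not computed $C_0$, and the range $\alpha/C_0\le\gamma<\alpha$ remains open. The mean-field argument of Section 2 suggests that the true threshold is $\gamma=\alpha$.

Both theorems are statements about the spectrum. We have not addressed the order of the thermodynamic and low-temperature limits. The low-lying states of Section 6 involve a droplet at its critical filling, so they do not contradict (1) at small fillings. They do show that, for one gauge field and equal charges, the projection onto the LLL cannot be justified by a uniform gap.

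## Appendix

Write $\mathcal D=\bar\partial+\bar\partial^*$. Let $u$ be an equivariant form on $X$ such that $u$ and $\mathcal Du$, taken in the sense of distributions, have finite norm. We show that $u$ is a limit, in the graph norm of $\mathcal D$, of smooth forms of compact support in $X$. The approximants can be made equivariant at the end by averaging. Constants may now depend on all parameters.

For a real Lipschitz function $\eta$,

$$|\mathcal D(\eta u)-\eta\mathcal Du|=\tfrac12|\nabla\eta|\,|u|.\tag{A.1}$$

For a test form $w$, let $\|Dw\|^2$ be the total magnetic kinetic energy of its components. By (7), and by (9) with $\tau=1$,

$$\|Dw\|^2=4\|\mathcal Dw\|^2+O(\|w\|^2).\tag{A.2}$$

By (A.1) we may cut off at infinity and use a partition of unity. It therefore suffices to approximate $u$ locally.

For species with $\alpha_{aa}=1$, multiply $u$ by their Vandermonde determinants. The weight becomes smooth across their diagonals. These diagonals are removable for first-order equations with $L^2$ data, as a cutoff at distance $\delta\to0$ shows. They have zero capacity, so they can be deleted from the supports of the approximants at the end. Thus only the diagonals with $0<\alpha_{aa}<1$ need attention. Away from them, mollification suffices.

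**Points on one diagonal.** Use orthonormal coordinates $x=(z_i-z_j)/\sqrt2$ and $t$, and localize with a function even in $x$. The weight is $|x|^{2\alpha_{aa}}$ times a smooth positive factor, which can be ignored. By equivariance, the component $u_x$ is odd in $x$ and the components $u_t$ are even.

Mollify in $t$, which converges in the graph norm. Then $L_xu_t$ and $L_x^*u_x$ have finite norm. Each angular harmonic $y(r)$ of $|x|^{\alpha_{aa}}u_t$ or of $|x|^{\alpha_{aa}}\bar u_x$ therefore satisfies

$$y,\quad y'-\nu y/r\ \in L^2(r\,dr).$$

Here $\nu\in\alpha_{aa}+2\mathbb Z$ in the first case, and $\nu\in1-\alpha_{aa}+2\mathbb Z$ in the second.

In both cases $\nu>0$ or $\nu<-1$. For $\nu>0$, solve for $y$ by integrating from infinity. For $\nu<-1$, integrate from zero; the homogeneous solution $r^\nu$ is excluded because it is not square integrable. The one-dimensional Hardy inequality then gives

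$$\|y/r\|\le|\nu|^{-1}\|y'-\nu y/r\| .$$

Hence $u/|x|$ has finite norm, and cutoffs at $|x|\sim\delta$ converge by (A.1).

**Points on several diagonals.** We use induction on the complex codimension $k\ge2$ of the intersection $\Sigma$ of the diagonals through the point. Localize $u$ near the point, and let $d$ be the distance to $\Sigma$.

The singular part of the vector potential is scale invariant and has no radial component in the directions normal to $\Sigma$. Let $\mu$ be the bottom of the spectrum of the corresponding magnetic Laplacian on $S^{2k-1}$. Then $\mu>0$. Otherwise there would be normalized functions of vanishing energy, and their moduli would tend to a nonzero constant. But the holonomy $e^{2\pi i\alpha_{aa}}\ne1$ forces their mass in a fixed tube around a diagonal to vanish.

Hardy's inequality and (A.2) now give, for test forms supported near the point,

$$\Lambda\|w/d\|\le2\|\mathcal Dw\|+C\|w\|,\qquad\Lambda=\sqrt{(k-1)^2+\mu}>1.\tag{A.3}$$

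By the induction hypothesis, (A.3) applies to $w=\eta_{\delta,\varrho}u$, where $\eta_{\delta,\varrho}=\min(1,(d-\delta)_+/\varrho)$. Use (A.1) and let $\delta\to0$. Since $|\nabla\eta_{0,\varrho}|\le\eta_{0,\varrho}/d$, we get

$$(\Lambda-1)\,\|\eta_{0,\varrho}u/d\|\le2\|\mathcal Du\|+C\|u\| .$$

Letting $\varrho\to0$ shows that $u/d$ has finite norm. Then $\eta_{\varrho,\varrho}u\to u$ in the graph norm by (A.1), which completes the induction.

## References

[1] A. Dasnières de Veigy and S. Ouvry, Phys. Rev. Lett. **72** (1994) 600.

[2] S.B. Isakov, S. Mashkevich and S. Ouvry, Nucl. Phys. **B448** (1995) 457, cond-mat/9505008.

[3] S.B. Isakov and S. Mashkevich, Nucl. Phys. **B504** (1997) 701, cond-mat/9701154.

[4] F.D.M. Haldane, Phys. Rev. Lett. **67** (1991) 937; Y.-S. Wu, Phys. Rev. Lett. **73** (1994) 922.

[5] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math; see also M.G. Scheer and E. Khalaf, arXiv:2610.18854.

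[6] L. Hörmander, Acta Math. **113** (1965) 89.

[7] S.E. Boutiah, D. Kinzebulatov and K.R. Madou, arXiv:2609.17333.

[8] T. Ohsawa and K. Takegoshi, Math. Z. **195** (1987) 197; B. Berndtsson, Ann. Inst. Fourier **46** (1996) 1083.

[9] F.J. Dyson, Phys. Rev. **106** (1957) 20; E.H. Lieb and J. Yngvason, J. Stat. Phys. **103** (2001) 509.

[10] A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108** (1999) 299; D. Lundholm and J.P. Solovej, Commun. Math. Phys. **322** (2013) 883; S. Larson and D. Lundholm, Arch. Ration. Mech. Anal. **227** (2018) 309.

[11] A. López and E. Fradkin, Phys. Rev. B **51** (1995) 4347; R. de Gail, N. Regnault and M.O. Goerbig, Phys. Rev. B **77** (2008) 165310.

[12] D. Chafaï, A. Hardy and M. Maïda, J. Funct. Anal. **275** (2018) 1447, arXiv:1610.00980.
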